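\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,mathrsfs,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ha}{\mathcal H}
\newcommand{\modp}{\mathrm{mod}(p)}
\newcommand{\sing}{\mathrm{Sing}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\rr}{\mathfrak r}
\newcommand{\ee}{\mathfrak e}
\newcommand{\cc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Singular sets of infinite measure mod $p$]{Area minimizing currents mod $p$ with singular sets of infinite measure}
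\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every even $p\ge4$ and every $m\ge3$ we construct an $m$-dimensional area minimizing current $\modp$, in a smooth Riemannian manifold, whose interior singular set has locally infinite $(m-1)$-dimensional measure. This disproves a conjecture of De Lellis, Hirsch, Marchese and Stuvard. The Minkowski dimension of the singular set can be taken arbitrarily close to $m$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview and main results}
Our terminology is that of \cite{Federer,DHMS}. Let $\Sigma\subset\R^{m+n}$ be a complete submanifold and let $\Omega$ be open. An integer rectifiable $m$-current $T$ in $\Sigma$ is \emph{area minimizing $\modp$} in $\Omega\cap\Sigma$ if $\mathbf M(T)\le\mathbf M(T+S)$ for every rectifiable boundary $\modp$ $S$ compactly supported in $\Omega\cap\Sigma$. The set $\sing(T)$ consists of the interior points of the support near which $T$ is not congruent to a multiple of an embedded submanifold.

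De Lellis, Hirsch, Marchese and Stuvard proved the following in \cite{DHMS}, for $\Sigma$ of class $C^{3,a_0}$. The set $\sing(T)$ has Hausdorff dimension at most $m-1$. If $p$ is odd, it is moreover $(m-1)$-rectifiable, and $\Ha^{m-1}(\sing(T)\cap K)<\infty$ for every compact $K\subset\Omega$ disjoint from the boundary $\modp$. They asked for the same improvement for all moduli.

\begin{conjecture}[{\cite[Conjecture 1.11]{DHMS}}]\label{conj}
For even $p$ too, $\sing(T)$ is $(m-1)$-rectifiable and has locally finite $\Ha^{m-1}$ measure.
\end{conjecture}

The closest results in the literature are these.
\begin{itemize}
\item[(a)] The conjecture holds for $p=2$, and for $p=4$ in codimension one; see the discussion in \cite{DHMS}.
\item[(b)] In codimension one, $\sing(T)$ is a $C^{1,\alpha}$ submanifold outside a closed set of dimension at most $m-2$ \cite{DHMSS,MW}, and the flat singular points form an $(m-2)$-rectifiable set \cite{Sk}.
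\item[(c)] In higher codimension, De Lellis, Minter and Skorobogatova \cite{DMS} showed that $\sing(T)$ is the union of an $(m-1)$-dimensional $C^{1,\beta}$ submanifold and a countably $(m-2)$-rectifiable set.
\end{itemize}
Thus the rectifiability in Conjecture \ref{conj} is known. What remains is whether the submanifold in (c) has locally finite measure. We show that it need not.

\begin{theorem}\label{t:main}
Let $p\ge4$ be even, $m\ge3$ and $\eta>0$. There are a compact $C^\infty$ submanifold $\Sigma\subset\R^{m+n}$ without boundary, an open set $\Omega$, a point $q\in\Omega$, and an $m$-current $T$ which is area minimizing $\modp$ in $\Omega\cap\Sigma$ and has no boundary $\modp$ in $\Omega$, such that for all small $r>0$:
\begin{itemize}
\item[(i)] $\Ha^{m-1}(\sing(T)\cap\mathbf B_r(q))=\infty$;
\item[(ii)] $\sing(T)\cap\mathbf B_r(q)$ has lower Minkowski dimension at least $m-\eta$.
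\end{itemize}
Both statements hold already for the set of points at which $T$ consists of two smooth sheets crossing transversally.
\end{theorem}

Hence the measure bound holds for all minimizers, in all dimensions and codimensions, exactly when $p$ is odd or $p=2$. At the crossings in Theorem \ref{t:main} the classical boundary $\partial T$ has multiplicity $p$. So $T$ is not an integral current near $q$, and the structure theorem \cite[Corollary 1.10]{DHMS} does not extend to even $p$ either.

The codimension of our examples is large and depends on $\eta$. We make no claim about $m=2$, about hypersurfaces, or about real analytic $\Sigma$.

\subsection{Plan of the paper}
Section \ref{s:guide} describes the construction and Section \ref{s:not} fixes the notation. Part 1 produces a stationary current and a smooth metric. Part 2 proves that the current is minimizing.

\section{A guide to the proof}\label{s:guide}
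Let $p=2Q$ and $m=3$. The current consists of $Q-1$ copies of the graph of a function $u$ and one copy of the graph of $-u$, oriented by the sign of $u$. The graphs lie over a surface $M$ and cross along $\{u=0\}$. We want $u$ to oscillate with wavelength $r^{\alpha+1}$ at distance $r$ from the origin. Over a plane this is forbidden by strong unique continuation.

We therefore take for $M$ a plane $P_0$ joined to transversal planes $P_j$ by thin necks $\{zw=f(t)\}$. On $P_j$ we put $u=\Re w^k$. Seen from $P_0$, this is the multipole $\Re(f^k/z^k)$, so the necks act as sources which we can prescribe. The necks are cut into short \emph{beads}, and between the beads $P_j$ is lifted off $P_0$. The lift pins the necks at the ends of each bead, and so provides the positivity needed to calibrate them.

Several ideas come from earlier work. Bounding the mass $\modp$ by a sum of projections is Morgan's method \cite{Morgan}. The splitting of a hypersurface mod $2Q$ into $Q$ boundaries extends White's for $p=4$ \cite{White}. Adapting a smooth metric to an approximate solution follows Simon \cite{Simon} and Liu \cite{Liu}. Metrics independent of the height, in which the graphs of $u$ and $-u$ are both minimal, appear in \cite{DHLS}. Cutting off one solution where another dominates it goes back to the counterexamples to unique continuation of Pli\'s \cite{Plis}.

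\section{Notation}\label{s:not}
Fix an integer $\alpha\ge2$ and put $k=100$. We work in a ball of radius $r_0$ about the origin. The radius $r_0$ is chosen last, and $o(1)$ and $\ll$ refer to $r_0\to0$. We write $\omega(Z)=d\Re Z\wedge d\Im Z$, and $\chi$ denotes various smooth cutoff functions. Put
\[
E_i(d)=\exp(-|\log d|^{1+i/100}),\qquad\text{so that}\quad E_{i+1}(Cd)=O(E_i(d)^n)\ \text{ for all }C,n .
\]

\subsection{Lines and beads}
Let $\vartheta_1=\pi/(4\alpha)$. Choose distinct lines $L_1,\dots,L_J\subset\R^3$, spanned by rational unit vectors and no two orthogonal, such that every direction is within $\vartheta_1/2$ of one of them. Let $(t_j,z_j)\in\R\times\C$ be oriented orthonormal coordinates with $L_j=\{z_j=0\}$.

For small $\beta>0$, the \emph{beads} are the components $I$ of $\{t:|t|^{-\alpha}\in\sqrt2+\Z+(-\beta,\beta)\}$, regarded as segments on each line. Their endpoints are the \emph{tips}, and the sets $\{t_j\in I\}$ are the \emph{slabs} of $L_j$. On $L_j$ we have $|t_l|^{-\alpha}=\lambda|t_j|^{-\alpha}$ for $l\neq j$, with $\lambda\ne1$ rational. The numbers $\lambda(n+\sqrt2)-\sqrt2$, $n\in\Z$, stay away from $\Z$. So for small $\beta$,
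\begin{equation}\label{e:avoid}
\text{no slab of another line comes within $10\ell$ of a bead of length $\ell$.}
\end{equation}

Let $d(t)$ be a regularized distance from the set of tips. Let $B\ge 0$ be a smooth $1$-periodic function, positive exactly on $\sqrt2+\Z+(-\beta,\beta)$, and equal to $E_4(y)$ at small distance $y$ from the ends of these intervals. Set
\[
f(t)=e^{-(1+i)\psi/k}B(\psi),\quad \psi=t^{-\alpha}\quad(t>0),\qquad f(-t)=\overline{f(t)} .
\]
Set $h=0$ on the beads and $h=E_1(d)$ between them. Both $f$ and $h$ are smooth. On a bead put
\[
\eps=|f|^{1/2},\qquad\rho_1=E_3(d),\qquad\mu=|\log d|^{1/25}/d .
\]
Then $|f^{(i)}|\lesssim\mu^i|f|$, $|\log\eps|\lesssim1/d$, and $\eps=O(\rho_1^n)$ for all $n$.

\subsection{The ambient space}
Let $X=\R^3\times(\C\times\R)^J$, with coordinates $x$ and $y_j=(w_j,q_j)$. Put $y_j^*=(z_j,q_j-h(t_j))$ and
\[
P_0=\{y=0\},\qquad P_j=\{y_j^*=0,\ y_l=0\text{ for }l\ne j\},\qquad \rr=|y|+\min_j\big(|y_j^*|+\eps(t_j)\big).
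\]
A tensor is \emph{negligible} if each of its derivatives is $O(\rr^n)$ and $O(|x|^n)$ for all $n$. Let
\[
\tau_j=t_j+\frac{h'(t_j)(q_j-h(t_j))}{1+h'(t_j)^2},\qquad g_*=|dx|^2+\sum_j\big(dq_j^2+|d\tau_j|\,|dw_j|^2\big),
\]
where $|d\tau_j|$ is the Euclidean norm. The forms $dx$ and $d\tau_j\wedge\omega(w_j)$ have unit norm for $g_*$. They restrict to the volume forms of $P_0$ and $P_j$. With $\varrho_j^2=|y_j|^2+|y_j^*|^2$, define
\begin{equation}\label{e:g0}
g_0=g_*+\sum_j\varrho_j^2\big(|y_j^*|^2|dy_j|^2+|y_j|^2|dy_j^*|^2+|y_j|^2|y_j^*|^2g_*\big)+\sum_{j\ne l}|y_j|^2\big(|dy_l|^2+|y_l|^2g_*\big).
\end{equation}

\subsection{Scales near a bead}
Near a bead of $L_j$ we drop the index $j$. We assume $t>0$, the other case being reduced to this by $(t,z,w)\mapsto(-t,\bar z,\bar w)$. We write $y'$ for the coordinates of $X$ other than $(t,z,w)$, and set
\begin{gather*}
\zeta=zw,\qquad e=\zeta-f,\qquad R^2=|z|^2+|w|^2,\qquad\rho^2=R^2+|f|,\\
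a^2=|z|^2+|f|^2\rho^{-2},\qquad b^2=|w|^2+|f|^2\rho^{-2},\qquad N=ab\simeq|\zeta|+|f| .
\end{gather*}
The \emph{inner zone} of $I$ is $\{t\in I,\ R\le\rho_1\}$, with $y'$ arbitrary. For $t\in I$ and $R\lesssim\rho_1$, an estimate $F=O(G)$ always includes the same bound for all derivatives of $F$ along $\mu^{-1}\partial_t$, $a\nabla_z$ and $b\nabla_w$. In this region any positive power of $\rho$ absorbs any power of $1/d$.

A metric in $(t,z,w)$ is \emph{admissible} if it is Euclidean up to $O(\rho^3)$ and satisfies the following. Where $a\ge b$, its entries between $(t,z)$ and $w$ are $O(\rho^2b)$ and its $(t,z)$ block has determinant $1+O(\rho b^2)$. Where $b\ge a$, the symmetric conditions hold. The restriction of $g_0$ to $\{y'=0\}$ is admissible.

\part{The surface and the metric}

\section{A harmonic function with sources on the beads}

\begin{proposition}\label{p:u}
If $\beta$ is small, there are a function $u$, smooth off the closures of the beads, and a smooth function $u_0$ vanishing to infinite order at $0\in\R^3$, with these properties.
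\begin{itemize}
\item[(i)] $u=u_0$ outside the sets $\{t\in I,|z|<d\}$. In a conical neighborhood of each line, $u$ is harmonic off the beads, and $u$ and $u_0$ change sign under the rotation by $\pi/k$.
\item[(ii)] Let $t\in I$ and $A=\sup_I|f|^k$. Then $u-u_0=O(d^{-C}|f|^k|z|^{-k})$, and for $|z|\le d/2$
\[
u-u_0=\Re\frac{f^k}{z^k}+O(d^{-C}|f|^k|z|^{2-k}),\qquad u_0=\Re(c_0(t)\bar z^k)+O(d^{-C}A|z|^{k+2}),
\]
with $c_0=O(d^{-C}A)$. These bounds are stable under $\mu^{-1}\partial_t$ and $|z|\nabla_z$.
\item[(iii)] $|\nabla u|\gtrsim|f|^k|z|^{-k}+A|z|^k$ for $t\in I$ and $\eps\le|z|\le100\rho_1$.
\item[(iv)] $u$ is harmonic for a smooth metric $\mathsf g_0$ which is Euclidean in conical neighborhoods of the lines, and Euclidean to infinite order at $0$.
\item[(v)] On every ray of some open cone, $u$ has nondegenerate zeros whose spacing at radius $r$ is uniformly comparable to $r^{\alpha+1}$.
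\end{itemize}
\end{proposition}

\begin{proof}
\textbf{Step 1: one half-line.} Write $B^k=\sum B_ne^{-2\pi in\psi}$, so that $|B_n|\le B_0$. Split $f^k=F_++F_-$ according to whether $n\ge0$ or $n<0$. Then $F_\pm$ is holomorphic in the sector $\{0<\pm\arg\tau<\vartheta_1,\ |\tau|<1\}$ and continuous on its closure. Put $\tau_\pm=t\pm i|z|=re^{\pm i\vartheta}$, and for $\vartheta<\vartheta_1$ define
\[
v=\sum_\pm\oint F_\pm(\tau)\big((\tau-\tau_+)(\tau-\tau_-)\big)^{-1/2}d\tau .
\]
Each contour is the boundary of the corresponding sector, starting from $0$ along the real axis with the positive root. Thus $v$ is the Newtonian potential of $f^k\,dt$, plus a function harmonic in the cone $\{\vartheta<\vartheta_1\}$. The root changes sign around $\tau_\pm$, so each integral is twice an integral over the segment $[0,\tau_\pm]$.

Let $\mathcal U=c_k\partial_z^kv$. Here $c_k\partial_z^k|x|^{-1}$ is the positive multiple of $\bar z^k|x|^{-2k-1}$ whose integral in $t$ is $z^{-k}$. For $\vartheta$ in a compact subset of $(0,\vartheta_1)$, the term $n=0$ dominates exponentially. Laplace's method gives, with $\theta=\arg z$ and $c(\vartheta)\ne0$,
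\begin{equation}\label{e:asym}
\begin{gathered}
\mathcal U=(c(\vartheta)+o(1))\,r^{\alpha/2-k(\alpha+1)}e^{-ik\theta}e^{-(1+i)\tau_+^{-\alpha}},\\
\nabla\mathcal U=\alpha(1+i)\tau_+^{-\alpha-1}(\nabla\tau_++o(1))\,\mathcal U .
\end{gathered}
\end{equation}
The asymptotics of $v$ may be differentiated because $v$ is harmonic. The exponential has modulus $\exp(-r^{-\alpha}G(\vartheta))$, where $G=\cos\alpha\vartheta+\sin\alpha\vartheta$ has positive derivative on $[0,\vartheta_1)$. Its phase has radial derivative comparable to $r^{-\alpha-1}$.

\textbf{Step 2: gluing.} Consider the Voronoi cells of the $2J$ half-lines on the unit sphere. Let $\mathcal B$ consist of the following points:
\begin{itemize}
\item the centers and vertices of the cells;
\item the midpoints between two centers;
\item the points of an edge at which the azimuths about the two adjacent centers satisfy $e^{ik(\theta-\theta')}=-1$.
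\end{itemize}
The two azimuths move in opposite senses along an edge, so $\mathcal B$ is finite. For each half-line take a $0$-homogeneous cutoff which equals $1$ near its closed cell and is supported in a thin neighborhood of it. Arrange that its gradient vanishes near $\mathcal B$. Let $u=\sum\chi\Re\mathcal U$. Then (v) follows from \eqref{e:asym}.

Let $\mathcal Z$ be the union of the supports of the $\nabla\chi$. We claim that on $\mathcal Z$, $|\nabla u|$ is bounded below by a multiple of $|\nabla\mathcal U|$ for the nearest half-line. Otherwise there is a sequence $x\to0$ along which the ratio tends to $0$, with limit direction outside $\mathcal B$. At most two terms survive after normalization, and
\[
\Re\big(Z(\hat r+i\hat\vartheta)+Z'(\hat r+i\hat\vartheta')\big)=0,\qquad Z\ne0 .
\]
The unit vectors $\hat r,\hat\vartheta,\hat\vartheta'$ are independent, so $Z'=-Z$. By \eqref{e:asym}, $|Z'|=|Z|$ forces $r^{-\alpha}(\vartheta-\vartheta')\to0$. Then $Z'/Z=e^{ik(\theta-\theta')}\ne-1$, a contradiction.

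Off the beads, $\Delta u$ is supported in $\mathcal Z$, and it involves only half-lines which are not the nearest. Integrating along rays from $0$ gives a field $Y$ supported in $\mathcal Z$ with $\dv Y=\Delta u$. All its derivatives are $O(e^{-cr^{-\alpha}})|\nabla u|$.

There is a symmetric matrix of determinant one, depending smoothly on $\nabla u/|\nabla u|$ and $Y/|\nabla u|$ and equal to the identity when $Y=0$, which maps $\nabla u$ to $\nabla u-Y$. To find it, prescribe the row and column of $\nabla u$ and rescale the complementary block. Its inverse is $\mathsf g_0$, which proves (iv).

\textbf{Step 3: near a bead.} Let $u-u_0$ be the real part of
\[
\chi(|z|/d(t))\int\chi\big((\tau-t)/d(t)\big)f(\tau)^k\,c_k\partial_z^k\big((t-\tau)^2+|z|^2\big)^{-1/2}d\tau ,
\]
with an even cutoff of small support in the integral. Since $f$ is flat at the tips, $u_0$ is smooth there. On the support of the integrand $|f(\tau)|\lesssim e^{C\mu d}|f(t)|\lesssim |f(t)|/d$. So Taylor's formula gives the estimates for $u-u_0$.

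Put $\hat\ell=t^{\alpha+1}$. On the segments $[0,\tau_\pm]$ we have $|F_\pm|\le CB_0e^{-\Re\psi}(1+\hat\ell/|z|)$. Hence $|v|\le CB_0e^{-\psi(t)}(\hat\ell/|z|)^{3/2}$ for $|z|\le\hat\ell$, and this bound is integrable in $z$. Subtract from $v$ the potential of the nearest bead. The difference is harmonic in a ball of radius $c\hat\ell$, and by the mean value property it is bounded there by $CB_0e^{-\psi(t)}$. The constants do not depend on $\beta$. This completes the proof of (i) and (ii), and shows that $u_0$ is flat at $0$.

Near a tip, the bead's own contribution to $c_0$ is an integral of $f^k$ against a positive kernel, and its modulus is at least $cB_0e^{-\psi}\beta^{-2k-1}\hat\ell^{-2k}$. The rest is at most $CB_0e^{-\psi}\hat\ell^{-2k}$. The phase of $f^k$ varies by $O(\beta)$ on $I$. We fix $\beta$ so small that, near the tips,
\[
|c_0|\gtrsim A,\qquad|c_0'|\lesssim|c_0|/\ell,\qquad|\arg(c_0/f^k)|\le\tfrac1{100}.
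\]

To prove (iii), put $H=f^k/z^k$ and $H'=c_0\bar z^k$. Then $|H|+|H'|\gtrsim|H|+A|z|^k$, because $|f|^k\simeq A$ away from the tips. The errors in (ii) are $O(|z|(|H|+|H'|))$. If $|H'/H|\notin[\frac12,2]$, the $z$-gradient gives the bound.

Otherwise $d/\ell=o(1)$, and $H$ and $H'$ have almost the same phase. If $|\Im(H+H')|\ge|H|/10$, use $\partial_\theta u$. If not, then $|\Re H|\ge|H|/2$. Since $|\Re(f'/f)|\gtrsim1/d$ and $|\Im(f'/f)|\lesssim1/\ell$, we get $|\partial_tu|\gtrsim|H|/d$.
\end{proof}

\section{The necks}
Put $U_0=u_0(x)+\sum_j\Re w_j^k$ and $g_1=g_0-dU_0^2$. Then $|dU_0|\lesssim\rr^{k-1}$. The graph of $U_0$ in $(X\times\R,g_1+ds^2)$ is isometric to $(X,g_0)$.

For $t\in I$ and $\varsigma=\sigma+i\theta$, consider the surfaces in $\{y'=0\}$ given by
\begin{equation}\label{e:neck}
z=f^{1/2}e^{\nu+\varsigma},\qquad w=f^{1/2}e^{\nu-\varsigma},\qquad s=\chi(\sigma)u(t,z)+(1-\chi(\sigma))U_0+v .
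\end{equation}
Here $\chi=0$ for $\sigma\le0$ and $\chi=1$ for $\sigma\ge1$. The unknowns $\nu$ and $v$ are functions of $(t,\varsigma)$, respectively even and odd under $\theta\mapsto\theta+\pi/k$. On these surfaces $\rho\simeq\eps\cosh\sigma$. Set
\begin{gather*}
\varpi=b^k+Aa^k,\qquad\varpi_1=\eps\rho^{-1}\big(b^ka^{3/2}+Aa^kb^{3/2}\big),\\
\nu_0=|f|\Big(-\frac{f''}{2f}\,\sigma\sinh2\sigma+c_*\cosh2\sigma\Big),\qquad c_*=\frac{f''}{4f}+\frac{f'^2}{8f^2}.
\end{gather*}

\begin{proposition}\label{p:neck}
On $\{R\le100\rho_1\}$ there are $\nu=\nu_0+O(\rho^{7/2})$ and $v=O(\varpi_1)$ for which \eqref{e:neck} is minimal in $g_1+ds^2$ up to the following errors, for every $n$: $O(\rho^n|f|)$ in the equation for $\nu$, and $\Delta s=O(\rho^n\varpi)$. On this surface
\begin{equation}\label{e:s}
s-U_0=O(\rho^{k-5}|f|^2),\qquad|\nabla s|\gtrsim\varpi .
\end{equation}
\end{proposition}

\begin{proof}
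Expand the Euclidean area of the surface $(t,z,w)$ to second order in $\nu$ and in the $t$-derivatives. Up to null Lagrangians, the leading terms that involve $\nu$ are
\[
\frac{4|f|\,|\bar\partial\nu|^2}{\cosh2\sigma}-2\Re(\overline{f''}f\nu)-2|f|^2\tanh2\sigma\,\Re\Big(\overline{(f'/2f)}^{\,2}\,\partial_\sigma\nu\Big).
\]
The function $\nu_0$ solves the Euler--Lagrange equation of this expression. Normalize the two equations $\mathcal E_1,\mathcal E_2$ of the full problem so that their principal parts are
\[
\mathcal L_1\nu=\cosh2\sigma\,\partial\big(\bar\partial\nu/\cosh2\sigma\big),\qquad\mathcal L_2v=\partial\bar\partial v .
\]
We claim that at $(\nu_0,0)$
\begin{equation}\label{e:res}
\mathcal E_1=O(\rho^{7/2}),\qquad\mathcal E_2=O(\varpi_1).
\end{equation}
We also claim that, within the class in the statement, increments $\dot\nu=O(\rho^{n+7/2})$ and $\dot v=O(\rho^n\varpi_1)$ change the equations by
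\begin{equation}\label{e:incr}
\mathcal L_1\dot\nu+O(\rho^{n+9/2}),\qquad\mathcal L_2\dot v+O(\rho^{n+1}\varpi_1).
\end{equation}

Where $a\gtrsim b$, the surface is a graph $(W,s)$ over $(t,z)$, with $W=O(b)$ and $s=O(d^{-C}\varpi)$. The metric is invariant under $w\mapsto-w$, so every term of the first equation contains a factor $W$. Rescale $t,z,W$ by $\mu^{-1},\rho,b$. The terms are then of three kinds:
\begin{itemize}
\item those of the flat two-dimensional system, which $\nu=0$ solves, and whose linearization at $\nu$ is $\mathcal L_1+O(|\nu|)$;
\item terms with a factor $(\rho\mu)^2$, from pairs of $t$-derivatives;
\item terms with a factor $\rho^4$, from $g_0$, $U_0$ and $s$.
\end{itemize}
As $\nu_0=O(d^{-C}\rho^2)$ cancels the order $(\rho\mu)^2$, the assertions on $\mathcal E_1$ follow.

The induced metric is $dt^2+(1+O(b^2/a^2))|dz|^2+O(d^{-C}b^2)$, and $u$ is harmonic. So $\mathcal E_2=O(d^{-C}b^2\varpi)=O(\varpi_1)$. Within $\{|\sigma|\lesssim1\}$ this also uses Proposition \ref{p:u}(ii). An increment $\dot\nu$ changes the induced metric by $O(\dot\nu\,b^2/a^2)$, and $\dot v$ enters through $\mathcal L_2$ up to a relative error $O(d^{-C}\rho^2)$. This gives \eqref{e:incr}.

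The region $b\gtrsim a$ is treated in the same way, with the harmonic function $\Re w^k$. There the additional term $u_0=O(d^{-C}Aa^k)$ contributes errors smaller than the stated ones.

By Fourier series, $\partial$, $\bar\partial$ and $\partial\bar\partial$ have right inverses on the cylinder for any weight which behaves like $e^{r_\pm\sigma}$ as $\sigma\to\pm\infty$, provided no indicial root lies in $\{r_+,r_-\}\cup(r_+,r_-)$. The interval is understood to be empty if $r_+\ge r_-$. The roots are integers.

For $\mathcal L_1$ we use the weights $(\cosh\sigma)^{n+3/2}$ and $(\cosh\sigma)^{n+7/2}$. The first summand of $\rho^n\varpi_1$ has $r_+=-k+\frac12+n$ and $r_-=-k+\frac52-n$, and the second is symmetric. For functions odd under $\theta\mapsto\theta+\pi/k$ the roots are the odd multiples of $k$, so the condition holds for every $n\ge0$. The inverses do not depend on $t$.

We now iterate, using nested cutoffs between $R=100\rho_1$ and $R=200\rho_1$. By \eqref{e:res} and \eqref{e:incr}, each step gains a factor $\rho$. We sum the corrections by Borel's method, multiplying the $n$-th by a cutoff supported where $d$ is small.

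The first estimate in \eqref{e:s} follows from $b\simeq|f|/a$. For the second, note that $|\nabla v|\lesssim\eps^{1/2}\varpi$. Then use Proposition \ref{p:u}(iii) for $\sigma\ge1$, and the dominant term $\Re w^k$ for $\sigma\le1$.
\end{proof}

\section{The metric}
We cut off $\nu$ and $v$ between $R=10\rho_1$ and $R=20\rho_1$. Beyond this region we continue the necks by
\[
\{w_j=f(t_j)/z_j,\ q_j=0\ \ \forall j\}\qquad\text{and}\qquad\{z_j=f(t_j)/w_j,\ q_j=h(t_j),\ y_l=0\ \ \forall l\ne j\}.
\]
We call these the parts of $M$ over $P_0$ and over $P_j$. By \eqref{e:avoid} we obtain an oriented surface $M\subset X$, smooth away from the tips and the origin.

On $M$ we define $u$ to be the function $s$ of \eqref{e:neck} on the necks, $u(x)$ over $P_0$, and $\Re w_j^k$ over $P_j$. The interpolation to $\Re w_j^k$ takes place in $10\rho_1\le R\le20\rho_1$. Then $|\nabla u|\lesssim\rr^{k-1}$. The surface $M$ has a tubular neighborhood $\mathcal N$ of radius $c\rr$.

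Outside the inner zones, $M$ is a negligible perturbation of $\bigcup P_j$. This includes the places where a slab crosses another line. There $f$ is exponentially small in $|x|^{-\alpha}$, while $\rr\gtrsim h\ge E_1(c|x|^{\alpha+1})$ by \eqref{e:avoid}.

\begin{proposition}\label{p:metric}
There is a smooth metric $\bar g$ near $0\in X$ such that the graphs of $\pm u$ over $M$ are minimal for $g=\bar g+ds^2$. The tensor $\bar g-g_1$ is negligible and is supported in the slabs and over $\mathcal Z$. For $t\in I$ and $R\le3\rho_1$ it involves only $(t,z,w)$, and adding it to an admissible metric which is Euclidean up to $O(\rho b^2)$ in the $(t,z)$ block and $O(\rho a^2)$ in the $(t,w)$ block gives an admissible metric.
\end{proposition}

\begin{proof}
We first choose the metric $\mathsf g$ to be induced on the graph. For $R\le10\rho_1$ start from the one induced by $g_1+ds^2$. For $R\ge20\rho_1$ use $\mathsf g_0$ over $P_0$, and the metric of $P_j$ in the coordinates $(t_j,w_j)$ over $P_j$. In between, these differ by $O(\eps)$, and we interpolate.

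Then $\Delta u=0$ except on the necks, where $\Delta u=O(\rho^n\varpi)$ for all $n$. By oddness, $\Delta u$ has zero mean on the $\theta$-circles. So it is the divergence of a field of size $O(\rho^n\varpi)$ tangent to them. By \eqref{e:s} and the matrix construction in Step 2 of Proposition \ref{p:u}, a volume preserving change of $\mathsf g$ of size $O(\rho^n)$ makes $u$ harmonic.

Extend the difference between $\mathsf g$ and the induced metric to a tensor in $(t_j,z_j)$ over $P_0$, and in $(t_j,w_j)$ over $P_j$. Patch the two where $|\sigma|\le1$, cut off in $\mathcal N$, and add the result to $g_1$. For $R\le30\rho_1$ we use cutoffs independent of $y'$. The graph is now stationary for variations in $s$.

Its remaining mean curvature is negligible. For $R\le10\rho_1$ it is $O(\rho^n|f|)$ and has no component along $y'$. Remove it by multiplying the metric of $X$ by a conformal factor which equals $1$ on $M$ and has the required normal derivative. Near the beads we apply this factor to the $(t,z,w)$ block only. This does not change $\mathsf g$.

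Where $a\ge b$, the first correction changes the determinant of the $(t,z)$ block by $O(\rho^nb^2)$, since it preserves the volume of $M$. The second is itself $O(\rho^nb^2)$. This gives admissibility. All derivatives of both corrections tend to zero at the walls of the slabs and at $x=0$, so $\bar g$ is smooth. Finally, $s\mapsto-s$ is an isometry of $g$.
\end{proof}

\part{Minimality}

\section{Linear algebra}
We regard $3$-forms and volume elements as functions of an oriented $3$-plane $V$.

\begin{lemma}\label{l:peel}
Let $G$ be an inner product on $V$. Let $w_l:V\to\C$ be linear maps, and let $\theta_l$ be covectors with $|\theta_l|_G\le1$. Then
\[
\vol\Big(G+\sum|w_l|^2\Big)\ge\vol(G)+\sum|\theta_l\wedge\omega(w_l)|.
\]
\end{lemma}
\begin{proof}
Take $G=\mathrm{Id}$, and let $\sigma_i$ be the elementary symmetric functions of $\sum|w_l|^2$. Each summand on the right is at most $\sigma_2(|w_l|^2)^{1/2}\le\frac12\sigma_1(|w_l|^2)$. As $\sigma_2^{1/2}$ is superadditive, their sum $S$ satisfies $S\le\min\{\sigma_1/2,\sigma_2^{1/2}\}$. Hence $(1+S)^2\le1+\sigma_1+\sigma_2$.
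\end{proof}

\begin{lemma}\label{l:tilt}
Let $\theta_1,\theta_2$ be nearly equal unit covectors in a plane $\Pi$ of covectors. Let $\omega_1,\omega_2\in\Lambda^2\Pi^\perp$ satisfy $|\omega_1|+|\omega_2|\le1-\eta$ on unit simple $2$-vectors, where $0\le\eta\le\frac12$. Let $\beta'\in\Pi^\perp$. Then on unit simple $3$-vectors
\[
|\theta_1\wedge\omega_1|+|\theta_2\wedge\omega_2+\vol_\Pi\wedge\beta'|\le1-\eta+C|\beta'|^2 .
\]
\end{lemma}
\begin{proof}
Choose a basis $c_1e_1+s_1n_1$, $c_2e_2+s_2n_2$, $n_3$ of $V$ adapted to its principal angles with $\Pi$. Say $S_1=c_1s_2\ge S_2=s_1c_2$. The left side is at most
\[
(1-\eta)\big((S_1^2+S_2^2)^{1/2}+|\theta_1-\theta_2|S_2\big)+|\beta'|c_1c_2 .
\]
Now $S_1^2+S_2^2=1-(c_1c_2)^2-(s_1s_2)^2$ and $S_1S_2=c_1c_2s_1s_2$. So the bracket is at most $1-(c_1c_2)^2/4$, and the claim follows.
\end{proof}

Next consider, in the variables $(t,z,w)$, the forms
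\begin{equation}\label{e:forms}
\Omega_z=(1+\lambda_z)\,d(t+\tau)\wedge\omega(z+\xi),\qquad\Omega_w=(1+\lambda_w)\,d(t+\tau)\wedge\omega(w+\eta).
\end{equation}
Let $A_1$ and $A_2$ be their norms, and put $n_i=(A_i^2-1)/2$. Project $d(z+\xi)$ and $d(w+\eta)$ orthogonally to $d(t+\tau)$. Let $\mathsf C$ be the matrix of inner products between the symmetric orthonormalizations of the two resulting pairs. Write $\mathsf Cv=C_+v+C_-\bar v$.

The form $\Omega_z\pm\Omega_w$ can be written in an orthonormal coframe as $e^0\wedge(\lambda_1e^{12}+\lambda_2e^{34})$. Its comass is $\max|\lambda_i|$. Computing $\lambda_1^2+\lambda_2^2$ and $\lambda_1\lambda_2$ gives
\begin{equation}\label{e:D}
\begin{split}
\mathcal D_\pm&:=(1-\lambda_1^2)(1-\lambda_2^2)\\
&=4n_1n_2-A_1^2A_2^2|\mathsf C|^2\mp2A_1A_2\det\mathsf C+A_1^2A_2^2(\det\mathsf C)^2 .
\end{split}
\end{equation}
If $\mathcal D_\pm\ge0$ and $\lambda_1^2+\lambda_2^2<2$ for both signs, then $|\Omega_z|+|\Omega_w|\le\vol$.

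Suppose that the metric is admissible and that, up to powers of $1/d$,
\[
\tau=O(N^2/\rho^2),\quad\xi=O(ab^2),\quad\eta=O(a^2b),\quad\lambda_z=O(b^2),\quad\lambda_w=O(a^2).
\]
Expanding the Gram determinants gives
\begin{equation}\label{e:exp}
\begin{aligned}
n_1&=\lambda_z+\partial_t\tau+\dv_z\xi+\tfrac12|\nabla_w\tau|^2+O(\rho^{1/2}b^2),\\
n_2&=\lambda_w+\partial_t\tau+\dv_w\eta+\tfrac12|\nabla_z\tau|^2+O(\rho^{1/2}a^2),\\
\mathsf C&=D_w\xi+(D_z\eta)^T-\nabla_z\tau\otimes\nabla_w\tau+O(\rho^{1/2}N).
\end{aligned}
\end{equation}
Moreover $\mathcal D_\pm=4\det H_\pm+O(\rho N^2)$, where $H_\pm$ is the Hermitian form
\[
H_\pm(v)=n_1|v_1|^2+n_2|v_2|^2+2\Re(C_\pm\bar v_1v_2),\qquad v\in\C^2 .
\]
The contribution of $Y=(\xi,\eta)$ to $H_+$ is $2\Re\langle\partial Y(v),v\rangle$. Its contribution to $H_-$ is the same expression in the complex coordinates $(z,\bar w)$. We put
\[
l_+=wv_1+zv_2,\qquad l_-=\bar wv_1+zv_2,\qquad\|v\|^2=b^2|v_1|^2+a^2|v_2|^2\simeq|l_\pm|^2+N^2|v|^2/\rho^2 .
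\]

Finally we record a consequence of Cartan's formula.

\begin{lemma}\label{l:crit}
Let $M$ be minimal. Let $\varphi$ be a closed $3$-form with $\varphi|_M=\vol$ and $\iota_n\varphi|_{TM}=0$ for all normal vectors $n$. Then $\vol-\varphi$, as a function of the point and the plane, vanishes to second order at $(x,T_xM)$. The same is true of a closed form $\Theta$ with $\iota_Y\Theta|_{TM}=0$ for all $Y$.
\end{lemma}
\begin{proof}
Along the flow of any vector field $Y$, both $\varphi|_M$ and $\vol|_M$ have derivative $\dv_M(Y^\top)\vol$. The derivative of $\Theta|_M$ is zero.
\end{proof}

\section{The reference calibration}
Fix a bead $I=(t_-,t_+)$ of length $\ell$. Let $D=D(\rho)$ be defined by $E_2(D)=\rho$, so that $\rho\,\partial_\rho\log D=o(1)$. Put
\[
R_0=100\sup_I\rho_1,\qquad R_2=E_2(\ell/100),\qquad s_\pm=\pm(t_\pm-t)/D,\qquad m_0=(1+\rho^2/R_0^2)^{-c_3}.
\]
Let $\chi=0$ on $(-\infty,-2]$ and $\chi=1$ on $[-1,\infty)$. Let $\chi_*$ be a smooth function which vanishes on $(-\infty,-3]$, increases on $[-3,-2]$, equals a large constant on $[-2,-1]$, and decreases to the value $1$, which it takes on $[0,\infty)$. Define
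\begin{gather*}
\kappa=c_1m_0\chi(s_-)\chi(s_+)\Big(\frac1{t-t_-+4D}-\frac1{t_+-t+4D}\Big),\\
\Upsilon_0=c_1m_0\Big(\frac1{(t-t_-+4D)^2}+\frac1{(t_+-t+4D)^2}\Big),\qquad\delta_0=c_2\chi_*(s_-)\chi_*(s_+)\Upsilon_0 .
\end{gather*}
Where $s_\pm\ge-1$ we have $\partial_t\kappa=-\Upsilon_0$ at fixed $\rho$, and $\kappa^2\le 2c_1\Upsilon_0$. For $t\in I$ and $R\lesssim\rho_1$ we have $\Upsilon_0\simeq c_1d^{-2}$.

On $I$ let $\mathscr L=|\log d|\,\chi\big(\log(\rho_1/R)/|\log d|-3\big)$. It equals $|\log d|$ for $R\le\rho_1d^2$, it vanishes for $R\ge\rho_1d$, and its derivatives in $\log R$ are bounded. Off $I$ put $\mathscr L=0$. With a dot denoting $\partial/\partial(R^2)$, set
\begin{gather*}
\Gamma=c_4\mathscr L^2d^{-2},\qquad K=c_5\mathscr Ld^{-2},\qquad\delta=\delta_0+\Gamma+R^2\dot\Gamma,\\
\gamma=-\Gamma+c_6K\frac{|f|}{R^2}\log\Big(1+\frac{R^2}{|f|}\Big).
\end{gather*}
The constants are chosen in this order: $c_1,c_2,c_6$ small, the maximum of $\chi_*$ large, and then $c_3,c_4,c_5$ successively small. In particular $\delta\simeq\delta_0+\Gamma$, and $K$ is small compared with $\delta$. Our main corrections are
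\begin{equation}\label{e:Ys}
\tau^s=\kappa\frac{|e|^2}{\rho^2},\qquad Y^s=-\delta e\,(\bar w,\bar z)-K\frac{|e|^2}{\rho^2}(z,w)+Y_\gamma,
\end{equation}
where
\[
Y_\gamma=\gamma f(\bar w,\bar z)-2i\dot\gamma\Im(\bar f\zeta)(z,w)
\]
is a constant multiple of the Hamiltonian field of $\gamma\Im(\bar f\zeta)$.

Let $H_\pm^s$ be the forms given by the main terms of \eqref{e:exp} for $(\tau^s,Y^s)$, with $\partial_t\tau^s$ replaced by $-\Upsilon_0|e|^2/\rho^2$. Put
\[
\cc=|\zeta|^2\rho^{-4}+|f|\rho^{-2},\qquad\Upsilon=\Upsilon_0+K\cc .
\]

\begin{lemma}\label{l:herm}
For $t\in I$ and $R\le\rho_1$,
\[
H_+^s\le-c\big(\delta|l_+|^2+\Upsilon|e|^2|v|^2/\rho^2\big),\qquad H_-^s\le-c\Upsilon\|v\|^2,
\]
and $\det H_+^s=0$ on $\{e=0\}$. If $f$ and $\mathscr L$ are replaced by $0$, the inequalities hold wherever $s_\pm\ge-1$ and $R\le R_2$.
\end{lemma}

\begin{proof}
Since $|\nabla\tau^s|\lesssim|\kappa||e|/\rho$, the terms containing $\tau^s$ contribute at most $-\frac12\Upsilon_0|e|^2|v|^2/\rho^2$. Put
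\[
\mathfrak g=(c_3+o(1))\delta_0+K+(c_4+c_5)(1+\mathscr L)d^{-2},
\]
where the last two summands are omitted if $\mathscr L$ is replaced by $0$. By the choice of the constants, $\mathfrak g^2/\delta$ is a small multiple of $\delta_0$.

\emph{The sign $+$.} The first term of $Y^s$ contributes $-2\delta|l_+|^2+O(\mathfrak g|e||l_+||v|/\rho)$. The Hamiltonian field contributes $0$. The second term contributes
\[
-2K\frac{|e|^2}{\rho^4}\big(|f||v|^2+|wv_1-zv_2|^2\big)+O\big(K|e||l_+||v|/\rho\big)+O\big(c_5d^{-2}|e|^2|v|^2/\rho^2\big).
\]
We have $|wv_1-zv_2|^2+|l_+|^2\ge2|\zeta|^2|v|^2/R^2$. So the first summand is at most $-cK\cc|e|^2|v|^2/\rho^2+CK|l_+|^2$. Young's inequality now gives the bound for $H_+^s$. On $\{e=0\}$ the form is $-2\delta|l_+|^2$, which is degenerate.

\emph{The sign $-$.} Put $G=\dot\gamma(\bar fz^2+f\bar w^2)$. Then $Y_\gamma=(\gamma+R^2\dot\gamma)f(\bar w,\bar z)-(Gw,\bar Gz)$, and therefore
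\[
Y^s=-\delta\zeta(\bar w,\bar z)+\delta_*f(\bar w,\bar z)-(Gw,\bar Gz)-K\frac{|e|^2}{\rho^2}(z,w).
\]
Here $\delta_*=\delta+\gamma+R^2\dot\gamma=(1+o(1))\delta_0+c_6K|f|/\rho^2$.

The first term is invariant under $w\mapsto\bar w$. It gives $-2\delta|l_-|^2$ up to $O(\mathfrak gN|l_-||v|/\rho)$. The third gives $-2\Re(\partial G(v)\bar l_-)$, an error of the same size.

The second gives $4\delta_*\Re(f\bar v_1v_2)$, plus $2\Re\big(\partial\delta_*(v)(f\bar w\bar v_1+\bar fz\bar v_2)\big)$. The latter Hermitian form vanishes on the kernel $\C(z,-\bar w)$ of $l_-$. At $v=(z,-\bar w)$, indeed, its first factor is real and its second is imaginary. So it is again $O(\mathfrak gN|l_-||v|/\rho)$.

In the last term we use $\partial|e|^2(v)=\bar zw\,l_--(\bar fwv_1+f\bar zv_2)$. The same observation shows that this term contributes as it did for the sign $+$, up to $O(\mathfrak gN|l_-||v|/\rho)$.

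It remains to note the identity
\begin{align*}
-2\delta|l_-|^2+4\delta_*\Re(f\bar v_1v_2)={}&-2(\delta-\delta_*)|l_-|^2-2\delta_*\big(|w|^2|v_1|^2+|z|^2|v_2|^2\big)\\
&-4\delta_*\Re(e\bar v_1v_2).
\end{align*}
Since $\delta_*$ is a small multiple of $\Upsilon$, we obtain
\[
H_-^s\le-c\big(\delta|l_-|^2+\Upsilon|e|^2|v|^2/\rho^2+\delta_*\|v\|^2\big).
\]
If $|e|\le|f|/2$, then $\delta_*\simeq\Upsilon$. Otherwise $|e|\simeq N$. In both cases the claim follows.
\end{proof}

Given corrections $(\tau,\xi,\eta)$ near the beads of $L_j$, independent of $y'$, we define maps $X\to\R^3$ by
\begin{equation}\label{e:Phi}
\Phi_0=(t+\tau,\ z+\xi),\qquad\Phi_j=\big(\tau_j(t+\tau,q),\ w+\eta\big).
\end{equation}
Away from the corrections they are $x$ and $(\tau_j,w_j)$. The \emph{reference forms} $\Omega_j^0$, $0\le j\le J$, are the pullbacks of the volume form of $\R^3$ obtained from \eqref{e:Ys}. In them $f$ and $\mathscr L$ are replaced by $0$, and the corrections are cut off between $R=R_2/2$ and $R=R_2$.

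For $x\in\mathcal N$, let $\Lambda(x,V)$ be $\dist(x,M)$ plus the unoriented angle between $V$ and the nearest tangent plane of $M$. Outside $\mathcal N$ put $\Lambda=\rr$. A function of $(x,V)$ is \emph{harmless} if it is bounded by $C\rr^{40}\Lambda^2$. In the next proposition $\Lambda$ and $\rr$ refer to $\bigcup P_j$, that is, to $f=0$.

\begin{proposition}\label{p:ref}
We have $\vol_{g_0}-\sum_j|\Omega_j^0|\ge c\rr^{10}\Lambda^2$.
\end{proposition}

\begin{proof}
Half of the terms added to $g_*$ in \eqref{e:g0} increase the volume by at least $c\rr^{10}\Lambda^2$. So it suffices to prove the non-strict inequality using the other half. Away from the corrections this is Lemma \ref{l:peel}.

Where $R\ge R_2/2$, the factor $m_0$ is $O(R_2^n)$ for all $n$. On $P_0$, $\tau^s$ and $\xi$ vanish to second order and $\eta$ vanishes, and symmetrically on $P_j$. So the corrections are harmless there.

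For $R\le R_2/2$, Lemma \ref{l:peel} removes the forms $\Omega_l^0$ with $l\ne0,j$. The first components of $\Phi_0$ and $\Phi_j$ have differentials in the plane spanned by $d(t+\tau)$ and $dq$. Thus Lemma \ref{l:tilt} applies, with $|\beta'|\le o(1)(|\nabla_w\tau|+|\partial_t\eta|)$. The condition on $\omega_1,\omega_2$ is governed by \eqref{e:D} and \eqref{e:exp}. The factor $|d\tau_j|=1+o(1)$ in $g_*$ produces only relative errors $o(1)$.

If $s_\pm\ge-1$, then $\delta_0\simeq\Upsilon_0$ and Lemma \ref{l:herm} gives $H_\pm\le-c\Upsilon_0\|v\|^2$. This leaves the margin $c\Upsilon_0N^2/\rho^2$, which dominates $|\beta'|^2$.

Suppose instead that $-3\le s_-\le-1$, the case of $s_+$ being the same. Then $d\simeq D$, so $R=O(h^n)$ for all $n$. Since $|y_j|+|y_j^*|\ge h$, the remaining half of \eqref{e:g0} contains $ch^4|dw|^2$ or $ch^4|dz|^2$. Say it contains the former. Using only this term, we get $n_2\le-ch^4$.

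The maximum of $\chi_*$ is large, and $\chi_*(s_-)$ increases with $R$ on $[-3,-2]$. Hence $R\partial_R\delta_0\ge-\delta_0/2$, and the terms $\partial_t\tau$ and $|\nabla\tau|^2$ are at most a small multiple of $\delta_0N^2/\rho^2$. It follows that $n_1\le-c\delta_0|w|^2$.

The inequality $|\chi_*'|^2\lesssim\chi_*$ gives $|\mathsf C|^2\lesssim D^{-2}\delta_0N^2$, and it controls the quadratic errors in the same way. As $R^2D^{-2}\ll h^4$, \eqref{e:D} leaves the margin $c\delta_0|w|^2$. This again dominates $|\beta'|^2$.
\end{proof}

\section{Calibration of $M$}
Let $\chi_0,\dots,\chi_J$ be a partition of unity on $M$. We take $\chi_j=1$ on the part over $P_j$, except for a transition in $|\sigma|\le1$ on each neck. Given the maps $\Phi_j$, let
\[
\pi_j=(\Phi_j|_M)^{-1}\circ\Phi_j
\]
in $\mathcal N$, near the support of $\chi_j$. Let $\pi=\sum\chi_j\pi_j$, the average being taken in the chart $(t,\varsigma)$. This is a retraction onto $M$.

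Put $U=u\circ\pi$ in $\mathcal N$, interpolate it to $U_0$ outside, and set $\hat g=\bar g+dU^2$. The graph of $u$ lies in the graph of $U$, which is isometric to $(X,\hat g)$. So $M$ is minimal for $\hat g$, and its induced metric is $\mathsf g$.

\begin{proposition}\label{p:cal}
There are Lipschitz maps $\Phi_j$, and forms $\hat\Omega_j=\Phi_j^*((1+\lambda_j)\vol)$ with $|\lambda_j|=o(1)$, such that:
\begin{itemize}
\item[(i)] $\hat\Omega_j\ge0$ and $\sum\hat\Omega_j=\vol$ on $M$, and $\Phi_j$ is injective on the part of $M$ where $\hat\Omega_j\ne0$;
\item[(ii)] $\vol_{\hat g}-\sum_j|\hat\Omega_j|\ge c\rr^{10}\Lambda^2$;
\item[(iii)] $|D\pi|\le C$ and $|D^2\pi|\le\rr^{-5}$.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{Step 1: the first approximation.} With $\sigma_z=\log(|z|/\eps)$, put
\[
W_1=\bar z\big(c_*f-\tfrac12f''\sigma_z\big),\qquad\mathscr H_z=\Re(\overline{W_1}\,w)-\tfrac14|f'|^2\sigma_z^2 .
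\]
Define $\mathscr H_w$ symmetrically. Let $\mathscr H=\chi(a/b)\mathscr H_z-\chi(b/a)\mathscr H_w$, where now $\chi=0$ on $[0,2]$ and $\chi=1$ on $[3,\infty)$. Set
\[
\tau^1=\Re(\overline{f'}\zeta)/\rho^2,\qquad Y^1=(\nabla_z\mathscr H,-\nabla_w\mathscr H).
\]
Cut these off with the same function as $\nu$. In \eqref{e:Phi} we use $\tau^s+\tau^1$ and $Y^s+Y^1$, with $\tau^s$ and $Y^s$ cut off at $R_2$ as before. Put
\[
\ee=\mu^2\min\{\cc,\eps/\rho\}+\rho^{1/2}.
\]
Where $\mathscr L=|\log d|$ we have $\mu^2\ll K$. Elsewhere $\eps/\rho$ is smaller than any power of $d$. Therefore
\begin{equation}\label{e:small}
\ee\ll\Upsilon .
\end{equation}

For $R\le3\rho_1$ we claim that, for an admissible metric,
\begin{equation}\label{e:err}
(n_1,n_2,\mathsf C)\ \text{ differ from the entries of }H_\pm^s\text{ by }\ O(\ee b^2),\ O(\ee a^2),\ O(\ee N).
\end{equation}
Where $a\simeq b$ we have $\cc\simeq1$, and each new term is $O(\mu^2|f|\log(2\rho/\eps))$. This suffices.

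Let $a\ge3b$. Up to errors of relative size $\mu^2|f|/\rho^2$, we may replace $\tau^1$ by $\langle f'/z,w\rangle$ and $\tau^s$ by $\kappa|w-f/z|^2$. The field $Y^1$ does not contribute to $\mathsf C$ or to $n_2$. In $n_1$,
\[
\Delta_z\mathscr H_z=-\langle f''/z,w\rangle-\tfrac12|f'/z|^2
\]
cancels $\partial_t\tau^1+\frac12|\nabla_w\tau^1|^2$. The term of $\partial_t\tau^s$ containing $f'$ cancels $\nabla_w\tau^s\cdot\nabla_w\tau^1$. All other new terms have relative size $\mu^2|f|/\rho^2$. The region $b\ge3a$ is symmetric, so \eqref{e:err} holds.

Next we estimate the failure to calibrate $M$. Let $n$ be a unit normal to $M$, let $T$ be a unit tangent vector in $\ker d(t+\tau)$, and let $\omega'=\omega(z+\xi)+\omega(w+\eta)$. We claim that on $M$
\begin{equation}\label{e:defect}
\begin{gathered}
(\Omega_z+\Omega_w)(TM)-1=O(\ee N^2/\rho^2),\\
d(t+\tau)(n)=O(\ee N/(\mu\rho)),\qquad\omega'(T,n)=O(\ee N).
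\end{gathered}
\end{equation}
On $\{e=0\}$, $\tau^s$ vanishes to second order and $L_{Y^s}(\omega(z)+\omega(w))=-4\delta\,\omega(\zeta)$ in each $t$-slice. Since $\nu=O(d^{-C}\rho^2)$, the pair $(\tau^s,Y^s)$ contributes only errors of the allowed size. Where $a\simeq b$, the other terms satisfy \eqref{e:defect} by their size.

Where $a\ge3b$, Proposition \ref{p:neck} shows that $M$ is the graph of $W_0=f/z+W_1+O(\ee Na)$. The equation $\nabla_w\tau^1=f'/z$ gives the second estimate. The map $(z+\nabla W_1^Tw,\ w-W_1)$ is, to first order along $M$, the rotation taking $\nabla_zW_0$ to the complex linear map $\nabla_z(f/z)$. This gives the third. For the first, up to allowed errors,
\begin{gather*}
\Omega_z=1+\tfrac12|f'/z|^2+\langle\nabla_zW_1,\nabla_zW_0\rangle,\qquad\Omega_w=\tfrac12|\nabla_z(f/z)|^2,\\
\vol=1+\tfrac12|f'/z|^2+\tfrac12|\nabla_zW_0|^2 .
\end{gather*}

The metric $\hat g$ is admissible in the variables $(t,z,w)$. Where $a\ge b$, the retraction $\pi$ moves $(t,z)$ by $O(d^{-C}b^2)$. By \eqref{e:s} this gives $U-U_0=O(\rho^{k-10}N^2)$, and Proposition \ref{p:metric} applies. In the inner zone we replace $U$ and $U_0$ by their restrictions to $\{y'=0\}$, which changes volumes by a harmless amount.

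\textbf{Step 2: exact calibration along $M$.} On $M$, each $\Phi_j$ is $C^1$-close to $(t_j,z_j)$ or $(\tau_j,w_j)$ in the rescaled coordinates. The latter maps are injective where they are nondegenerate, and hence so is $\Phi_j$. Choose $\lambda_j$, supported in $\Phi_j(\{\chi_j\ne0\})$, so that $\sum\hat\Omega_j=\vol$ on $M$, with the defect shared according to $\chi_j$.

By \eqref{e:defect}, near a bead $\lambda_0\circ\Phi_0$ vanishes for $|z|\le c\eps$. Elsewhere it is
\[
O\big((\mu^2|f||z|^{-2}+|z|^{1/2})|f|^2|z|^{-2}\big),
\]
which is $O(\ee b^2)$ throughout the inner zone. Likewise $\lambda_j\circ\Phi_j=O(\ee a^2)$.

We then add to the maps terms linear in the normal displacement from $M$, cut off in $\mathcal N$, so that $\iota_n\sum\hat\Omega_j|_{TM}=0$. This is an affine condition on their normal derivatives. For $R\le2\rho_1$ it amounts to $d(t+\tau)(n)=0$ and $\omega'(T,n)=0$, with the weights included in $\omega'$. We solve it using $\tau$ and $\xi$ where $a\gtrsim b$, and $\tau$ and $\eta$ where $b\gtrsim a$, with cutoffs independent of $y'$.

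The dependence of $\hat g$ on these unknowns, through $\pi$, has coefficients $O(\rr^{2k-2})$. It does not affect solvability or the estimates. By \eqref{e:defect}, the new terms are
\[
O(\ee N^2/(\mu\rho^2)),\qquad O(\ee ab^2),\qquad O(\ee a^2b)
\]
in $\tau,\xi,\eta$ respectively. So \eqref{e:err} persists.

For $R\ge\rho_1$ the defects are negligible, and they vanish outside the slabs and $\mathcal Z$. There we correct only $\Phi_j$ over $P_j$. The two solutions are patched in $\rho_1\le R\le2\rho_1$. Now (i) holds, and Lemma \ref{l:crit} applies to $\sum\hat\Omega_j$. Property (iii) follows from the bounds on $\tau,\xi$ over $P_0$ and on $\tau,\eta$ over $P_j$.

\textbf{Step 3: the inner zones.} Let $\tilde e=e-e|_M$, where $e|_M$ is extended constantly along the normals and cut off at distance $c\rho$. In the variables $(t,z,w)$ consider the metric
\[
g^\flat=\hat g-\rho^2\big(|d\tilde e|^2+|\tilde e|^2(dt^2+|dz|^2+|dw|^2)\big).
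\]
It is admissible, and the hypotheses of Lemma \ref{l:crit} hold for it too. We show that $|\Omega_z|+|\Omega_w|\le\vol_{g^\flat}$.

By Lemma \ref{l:herm}, \eqref{e:small} and \eqref{e:err}, we have $\lambda_1^2+\lambda_2^2<2$ for both signs in \eqref{e:D}. Also $H_-\le-c\Upsilon\|v\|^2$ everywhere, and $H_+\le-c\Upsilon\|v\|^2$ where $|e|\ge|f|/2$. In these cases $\mathcal D_\pm>0$.

It remains to treat $\mathcal D_+$ where $|e|\le|f|/2$. On $M$ the larger eigenvalue is $1$, and it is simple. By Lemma \ref{l:crit} its differential vanishes there. So $\mathcal D_+$ vanishes to second order on $M$.

Let $\Psi$ be the map of each $t$-slice which multiplies $(z,w)$ by $e^{-\nu}$. It takes $M$ to $\{e=0\}$. By Lemma \ref{l:herm}, $\det H_+^s\circ\Psi$ also vanishes to second order on $M$, and it is at least $c\delta\Upsilon|\tilde e|^2$. By \eqref{e:err},
\[
\mathcal D_+-4\det H_+^s\circ\Psi=O(\delta\ee N^2),
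\]
with all rescaled derivatives. Taylor's formula bounds this difference by $C\delta\ee|\tilde e|^2$. Hence $\mathcal D_+\ge0$ by \eqref{e:small}.

We add the other forms by Lemma \ref{l:peel}. Their first factors have norm at most $1+O(\rho^3)$ for $g^\flat$. This excess is compensated by a fraction of the terms $c|t|^4|dw_l|^2$ contained in \eqref{e:g0}. The difference $\hat g-g^\flat$, together with the unused terms of \eqref{e:g0} involving $y'$, yields the margin in (ii).

\textbf{Step 4: outside the inner zones.} Here the maps, the weights and the surface are negligible perturbations of the reference ones. The metric $\hat g$ differs from $g_0$ by a negligible tensor and by a term with harmless effect on volumes. So Proposition \ref{p:ref} gives (ii) if $\Lambda\ge\rr^{100}$, or if $\dist(x,M)\gtrsim|x|$. It also gives (ii) where there is no perturbation.

In the remaining region we use Taylor's formula. To fix ideas, let the point be near the part over $P_0$. The weights of the other forms are trivial unless the distance from $M$ is at least $c\eps$, and their effect is then harmless.

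Let $\mathsf A_j$ be the differential of the second component of $\Phi_j|_M$ in the $z_j$-directions. It is negligible, and it vanishes outside the slabs of $L_j$. Let $\mathsf E_j$ be the first-order change of this $2\times2$ matrix as $(x,V)$ moves away from $M$. Then
\begin{align*}
\hat\Omega_j&=\det(\mathsf A_j+\mathsf E_j)+o(\rr^{10})(|\mathsf A_j|^2+\Lambda^2),\\
\vol-\sum_{j\ge0}\hat\Omega_j&\ge\sum_{j\ge1}\big((\tfrac12+\upsilon_j)|\mathsf E_j|^2-\det\mathsf E_j\big)+c\rr^{10}\Lambda^2 .
\end{align*}
Here $\upsilon_j\ge c\rr^{10}$ in general, and $\upsilon_j\ge\rho^2$ in the slabs of $L_j$ for $R\le20\rho_1$.

To verify the second line, use Lemma \ref{l:crit}: it suffices to compute the Hessian for the reference data. Without corrections, the inequality follows from \eqref{e:g0}. With them, $\tau^s=\kappa|w|^2$, $\xi=-\delta_0z|w|^2$ and $\mathsf E_j=\nabla_z((1-\delta_0|z|^2)w)$ to leading order. So the Hessian of $\vol-\Omega_0^0-\frac12|\mathsf E_j|^2$ gains
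\[
\tfrac12\Upsilon_0|w|^2+\delta_0|z|^2|\nabla_zw|^2-C\delta_0|z||w||\nabla_zw| .
\]
This is positive definite because $c_2$ is small.

The second component of $\Phi_j|_M$ is $f/z$ for $R\ge20\rho_1$. It is $(f/z)(1+O(\rho^3))$ for $\rho_1\le R\le20\rho_1$, because $-\nabla_w\mathscr H=-W_1$ cancels the first-order displacement of $M$. So the antilinear part of $\mathsf A_j$ satisfies $|\mathsf A_j^-|=o(\upsilon_j)|\mathsf A_j|$.

If $\hat\Omega_j<0$, replacing it by $|\hat\Omega_j|$ adds $2\hat\Omega_j$ to the deficit. Omitting indices, and writing $\pm$ for the linear and antilinear parts,
\[
\tfrac12|\mathsf E|^2-\det\mathsf E+2\det(\mathsf A+\mathsf E)=2|\mathsf A^++\mathsf E^+|^2-2|\mathsf A^-|^2-4\langle\mathsf A^-,\mathsf E^-\rangle .
\]
After adding $\upsilon|\mathsf E|^2$, this is at least $c\upsilon(|\mathsf A|^2+|\mathsf E|^2)$, which absorbs the errors. This proves (ii). The parts over $P_j$ are treated in the same way, with $z$ and $w$ exchanged.
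\end{proof}

\section{Final argument}
Let $M_\pm$ be the graphs of $\pm u$, oriented as $M$, and set
\[
T=\operatorname{sgn}(u)\big((Q-1)\llbracket M_+\rrbracket+\llbracket M_-\rrbracket\big).
\]
The currents $\llbracket M_\pm\rrbracket$ have no boundary, because their singular points form a countable closed set. Up to the boundary of the region between graph and base, each of $\llbracket M_\pm\cap\{u>0\}\rrbracket$ equals $\llbracket M\cap\{u>0\}\rrbracket$. Hence $\partial T=2Q\,\partial\llbracket M\cap\{u>0\}\rrbracket=0$ $\modp$.

\begin{proposition}\label{p:min}
If $r_0$ is small and $S$ is a rectifiable cycle $\modp$ compactly supported in $\mathbf B_{r_0}\subset X\times\R$, then $\|T+S\|(\mathbf B_{r_0})\ge\|T\|(\mathbf B_{r_0})$ for the metric $g$.
\end{proposition}

\begin{proof}
Let $\Xi=*du$ on $(M,\mathsf g)$. It is closed, and $\Xi\wedge du=|du|^2\vol$. Let $\Xi_j$ be the $2$-form on $\R^3$ which corresponds to $\chi_j\Xi$ under $\Phi_j|_M$, extended by zero. Subtract from $\hat\Omega_j$ the pullback by $\Phi_j$ of the $3$-form corresponding to $\chi_j\Xi\wedge du$. The result $\Omega_j$ is still the pullback of a nonnegative multiple of the volume form.

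Near the transition region $|\sigma|\le1$ of each neck, take a cutoff $\vartheta$. We require it to equal $1$ within distance $c\eps$ of $M\cap\{|\sigma|\le2\}$, and to be supported in a slightly larger set. Put
\[
\Phi_j'=\Phi_j+\vartheta(\Phi_j\circ\pi-\Phi_j),\qquad F_j=(\Phi_j',s).
\]

\textbf{Step 1: a pointwise inequality.} For any fixed constant $C_0$ and small $r_0$, we claim that
\begin{equation}\label{e:point}
\sum_j|\Omega_j|+\sum_j|F_j^*(\Xi_j\wedge ds)|+C_0\mathbf 1_{\{\vartheta\ne1\}}\sum_j|\Phi_j'^*d\Xi_j|\le\vol_g ,
\end{equation}
with equality on the tangent planes of $M_\pm$.

Equality holds because the first two sums are $1-|du|^2$ and $|du|^2$ there. The third sum is $O(\eps^{k-2})$ and is supported at distance at least $c\eps$ from $M$, so it is harmless. Outside $\mathcal N$, the terms involving $u$ are harmless too. In $\mathcal N$, up to harmless terms, the second sum is $|\pi^*\Xi\wedge ds|$.

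By continuity we may assume that the plane is the graph of a covector $dU+\phi$ over a plane $V$ of $X$. Normalize by $\vol_{\hat g}(V)=1$. Put $\mathsf p=dU|_V$, and define $\mathsf X$ by $\pi^*\Xi\wedge\phi'=\mathsf X\cdot\phi'$ for all covectors $\phi'$ on $V$. Then
\[
\vol_g=\big((1+\mathsf p\cdot\phi)^2+(1-|\mathsf p|^2)|\phi|^2\big)^{1/2}\ge1+\mathsf p\cdot\phi+c\min\{|\phi|,|\phi|^2\}.
\]
If the angle in $\Lambda$ is not small, Proposition \ref{p:cal}(ii) absorbs all terms involving $u$. So let $V$ be close to $TM$, and oriented accordingly. By the symmetry $s\mapsto-s$, we may assume that $\mathsf X\cdot(\mathsf p+\phi)\ge0$. Up to harmless terms, the left side of \eqref{e:point} is then
\[
\sum|\hat\Omega_j|+\Theta+\mathsf X\cdot\phi,\qquad\Theta=\pi^*(\Xi\wedge du)-\sum_j\pi_j^*(\chi_j\Xi\wedge du).
\]
The closed form $\Theta$ vanishes away from the transition regions. Since $d\pi=\sum\chi_jd\pi_j$ along $M$, it vanishes to second order on $M$ by Lemma \ref{l:crit}. So it is harmless.

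Also $\mathsf X=\mathsf p$ on $TM$. Proposition \ref{p:cal}(iii) gives $|\mathsf X-\mathsf p|\lesssim\rr^{k-10}\Lambda$. Now \eqref{e:point} follows from Proposition \ref{p:cal}(ii) and Young's inequality.

\textbf{Step 2: degree bounds.} Put $T'=T+S$. The current $\Phi_{j\sharp}S$ is a compactly supported $3$-cycle $\modp$ in $\R^3$, so it vanishes $\modp$ by the constancy theorem. By Proposition \ref{p:cal}(i), $\Phi_{j\sharp}T$ has multiplicity $\pm Q$ almost everywhere on the image of $M$, without cancellation. The area formula gives
\begin{equation}\label{e:deg}
\int|\Omega_j|\,d\|T'\|\ge\int|\Omega_j|\,d\|T\| .
\end{equation}

\textbf{Step 3: flux bounds.} The cycle $F_{j\sharp}S$ in $\R^4$ bounds $\modp$ a compactly supported function $\varphi_j:\R^4\to\Z_p$ whose level sets have finite perimeter. On almost every vertical line, $\varphi_j$ is the cumulative sum of the multiplicities of the slice of $S$ by $\Phi_j'$.

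Over $\Phi_j(\{\chi_j>0\})$, and with a suitable sign convention, $F_{j\sharp}T$ bounds a function $\varphi$. Its values are $0$ below both graphs, $Q$ above both, $Q-1$ on $\{u<s<-u\}$, and $2Q-1$ on $\{-u<s<u\}$. For $1\le l\le Q$ let
\[
\mathcal O_l=\{\varphi\in\{l,\dots,l+Q-1\}\},\qquad\mathcal O_{j,l}=\{\varphi+\varphi_j\in\{l,\dots,l+Q-1\}\}.
\]
Then $\mathcal O_l=\{s>u\}$ for $l<Q$, and $\mathcal O_Q=\{s>-u\}$.

The distance between two elements of $\Z_{2Q}$ is the number of these $Q$ half-circles which separate them. So the mass measure $\modp$ of $F_{j\sharp}T'$ is the sum of the perimeter measures of the $\mathcal O_{j,l}$. On $\partial\mathcal O_l$ the form $\Xi_j\wedge ds$ has a constant sign, which depends only on $l$. By Stokes' theorem, with signs depending only on $l$,
\begin{equation}\label{e:flux}
\int|F_j^*(\Xi_j\wedge ds)|\,d(\|T'\|-\|T\|)\ge\sum_l\pm\int(\mathbf 1_{\mathcal O_{j,l}}-\mathbf 1_{\mathcal O_l})\,d\Xi_j\wedge ds .
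\end{equation}

Sum over $j$, and regard the right side as an integral over $M\times\R$. It is supported over the transition regions. There only two indices $0$ and $j$ occur, and $d(\chi_0\Xi)=-d(\chi_j\Xi)$.

On $\{\vartheta=1\}$ both $\Phi_0'$ and $\Phi_j'$ factor through $\pi$. So $\varphi_0=\varphi_j$ along the vertical line over a point of $M$, and the two integrands cancel, unless the slice of $S$ in one of the two fibers has a point in $\{\vartheta\ne1\}$. These fibers meet $T$ only in $\{\vartheta=1\}$. The range of $s$ is bounded, so the area formula bounds the sum of the right sides of \eqref{e:flux} from below by
\[
-C_0\sum_j\int_{\{\vartheta\ne1\}}|\Phi_j'^*d\Xi_j|\,d\|T'\|,\qquad C_0=C_0(Q).
\]
Integrate \eqref{e:point} against $\|T'\|$, and use this bound, \eqref{e:deg}, and the equality case of \eqref{e:point}. This gives the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
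First let $m=3$. Extend $g$ from a closed ball to a torus, and embed the torus smoothly and isometrically in a Euclidean space by Nash's theorem \cite{Nash}. Restrict $T$ to the ball. By Proposition \ref{p:min} it is area minimizing $\modp$ in the interior.

At each zero given by Proposition \ref{p:u}(v), the graphs $M_\pm$ cross transversally. Their multiplicities $Q-1$ and $1$ are nonzero $\modp$, so the point is singular. On each ray of the cone, the number of these zeros with radius between $r$ and $2r$ is comparable to $r^{-\alpha}$. By the area formula for the radial projection, they contribute at least $cr^{2-\alpha}$ to the $\Ha^2$ measure of $\sing(T)$. The sum over dyadic $r$ diverges because $\alpha\ge2$. This proves (i).

The $\epsilon$-neighborhood of these zeros contains the part of the cone where $r\le c\epsilon^{1/(\alpha+1)}$. So at least $c\epsilon^{-3+3/(\alpha+1)}$ balls of radius $\epsilon$ are needed to cover them. Choosing $\alpha$ with $3/(\alpha+1)\le\eta$ proves (ii).

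For $m>3$, take the product with a flat torus of dimension $m-3$. Almost every slice of a cycle $\modp$ by the projection to this torus is a cycle $\modp$. So the coarea inequality and Proposition \ref{p:min} show that the product is minimizing. Both conclusions pass to the product.
\end{proof}

\end{document}
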